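\documentclass[aps,prl,amssymb,amsmath,reprint]{revtex4-1}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Critical End-Point Signals in a Fireball with Thermodynamic Spread}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The matter in a heavy-ion fireball is spread over a wide part of the
  QCD phase diagram, and model studies have argued that this may hide a
  critical end-point. This paper derives the effect of the spread on
  equilibrium baryon number cumulants for an arbitrary stable equation
  of state. If the fireball extends across the transition, the fourth
  cumulant is bounded from above by a non-critical constant minus a term
  cubic in the critical susceptibility. The bound holds when the
  transition region is narrower than 3.48 e-folding lengths of the
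  density distribution, and this number is optimal. The spread thus
  removes the positive kurtosis peak and leaves a divergent negative
  signal. For isothermal decoupling near the end-point, the kurtosis
  grows with the same power of the correlation length as in a perfectly
  tuned homogeneous system. It is reduced by a universal factor, $5/64$
  in mean-field models. As long as the critical density is covered, this
  factor depends neither on the width of the spread nor on the position
  of the mean adiabat.
\end{abstract}

\maketitle

\section{Introduction}
Heavy-ion collisions at intermediate energies test whether the chiral
cross-over of QCD turns into a first-order transition at large
baryonchemical potential $\mu_B$. The critical end-point (CEP) between
the two regimes is sought in the beam energy scan at RHIC~\cite{star}
and is a target of the CBM experiment at FAIR~\cite{cbm}. The standard
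observable is the kurtosis of the baryon number, i.e.\ the ratio of its
fourth and second cumulants. In homogeneous matter it grows roughly with
the fifth power of the correlation length $\xi$~\cite{steph09}. It is
negative on the cross-over line and positive on either
side~\cite{steph11}.\par
Lattice QCD places the cross-over at $T=156$--$158$~MeV for $\mu_B=0$
and has measured its curvature~\cite{hotqcd,wb20}. It disfavors a CEP at
$\mu_B<450$~MeV~\cite{wb25}, while functional methods find one at
$T=105$--$115$~MeV and $\mu_B=600$--$650$~MeV~\cite{fp}.\par
Whether such a point can be seen is a separate question. Rau,
Steinheimer, and Schramm~\cite{rau} studied it in a chiral hadron-quark
model and identified two obstacles. The adiabats at FAIR energies pass
far from the CEP of the model, and a single event covers at least 50~MeV
in $\mu_q=\mu_B/3$, so that non-critical matter may swamp the
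signal~\cite{bass}. They left open how observables of such a fireball
can be traced back to one point of the phase diagram. Recent predictions
based on universality treat homogeneous
freeze-out~\cite{mroczek,karthein,basar}, and inhomogeneous fireballs
have been studied for particular profiles and equations of
state~\cite{brewer,wu,zhao}. Closest to the present work, Dore et
al.~\cite{dore} examined numerically how the focusing of adiabats by a
CEP~\cite{srs,nonaka,pradeep} affects the kurtosis. They found that the
outcome depends on the size and shape of the critical region. We know of
no earlier model-independent result on the sign or size of the averaged
signal. In this work both are derived for fluctuations in local
equilibrium.

\section{Model}
The equation of state (EoS) is given by $\psi=p/T$ as a function of
$\lambda=(-1/T,\hat\mu)$, where $\hat\mu=\mu_B/T$. Other chemical
potentials are held fixed in units of $T$. The derivatives
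\begin{equation}
  y_i=\frac{\partial\psi}{\partial\lambda_i},\qquad
  g_{ij}=\frac{\partial^2\psi}{\partial\lambda_i\partial\lambda_j},
  \qquad
  \chi_k=\frac{\partial^k\psi}{\partial\hat\mu^k}
\end{equation}
are the energy and net baryon densities $y=(\varepsilon,n)$, their
susceptibility matrix, and the baryon number cumulants per volume. We
require only that $\psi$ is smooth and $g$ is positive definite. This
admits any particle content and any vector coupling, and it includes the
model of~\cite{rau} away from its first-order line. The CEP and the
coexistence region are included if $\psi$ refers to a cell of finite
volume, which rounds the singularities. With a prime denoting
$\partial/\partial n$ at fixed $T$,
\begin{equation}
  \label{eq:rec}
  \chi_{k+1}=\chi_2\,\chi_k' .
\end{equation}
\par
At decoupling the fireball is treated as a set of independent cells in
local equilibrium, as in~\cite{brewer,vks}. Their cumulants add, so the
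cumulants per volume of the whole system are
\begin{equation}
  \label{eq:avg}
  \bar\chi_k=\int dT\,dn\;w\,\chi_k=\int d\varepsilon\,dn\;W\chi_k .
\end{equation}
Here $W$ and $w=c_VW$ are the normalized distributions of the volume,
taken to have compact support, and
$c_V=(\partial\varepsilon/\partial T)_n$. If all cells decouple at one
temperature, the $T$-integral is dropped.\par
Ideal flow conserves $\hat s=s/n$ in each fluid element and dilutes $n$
at the expansion rate. These variables pass the CEP
regularly~\cite{akamatsu}. Our physical input is therefore that the
decoupling baryon number has a smooth distribution $P$ in $\hat s$ and
$n$. Using $(\partial\varepsilon/\partial\hat s)_n=Tn$ and
$\hat s'=-(\partial p/\partial T)_n/n^2$, one finds
\begin{equation}
  \label{eq:weights}
  W\propto\frac{P(\hat s,n)}{Tn^2},\qquad
  w\propto\frac{P(\hat s)}{n^3}
  \left|\frac{\partial p}{\partial T}\right|_n
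\end{equation}
for a spread over an area and along an isotherm, respectively. In the
second case each adiabat is taken to cross the isotherm once. At the
CEP, $(\partial p/\partial T)_n$ tends to the slope of the coexistence
line, which is generically non-zero. It is smooth in mean field. In the
Ising class its singular part scales as $|n-n_c|^{\delta-1/\beta}$,
where $\beta\approx0.326$ and $\delta\approx4.79$~\cite{kos}. This power
exceeds one, so the isothermal $w$ has a bounded slope at the critical
density $n_c$.\par
The volume per unit $\hat\mu$ is $\omega=w\chi_2$, and its divergence is
the focusing effect~\cite{srs,nonaka,dore}. If one prescribed a fixed
smooth $\omega$ instead, partial integration would give
$\bar\chi_k=(-1)^{k-1}\int n\,\partial_{\hat\mu}^{k-1}\omega\,d\hat\mu$,
and no cumulant would diverge. However, $w=\omega/\chi_2$ would then
vanish at the CEP, i.e.\ the flow would have to avoid the critical
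density.

\section{Results}
Let $v=(\ln\chi_2)'$ and $l=(\ln w)'$. By Eq.~\eqref{eq:rec},
$\chi_3=\chi_2^2v$ and $\chi_4=\chi_2\chi_3'$. A partial integration
over any interval of an isotherm gives the sum rule
\begin{equation}
  \label{eq:sum}
  \int w\chi_4\,dn=\big[w\chi_2\chi_3\big]
  -\int w\chi_2^3\,(v^2+lv)\,dn .
\end{equation}
\par
The main result follows from this identity. Let $\mathcal S$ be a strip
$|n-n_*(T)|\le d/2$ that encloses the transition region. It may contain
the CEP and part of the coexistence region. Assume $w>0$ and
$|l|\le1/\Delta$ in $\mathcal S$, so that $\Delta$ is a lower bound on
the e-folding length of the density distribution there. For $a\ge0$
define
\begin{equation}
  \label{eq:da}
  d_a=8\Delta\,\frac{\arctan b}{b},\qquad b=\sqrt{8+36a\Delta^2}.
\end{equation}
\emph{If $d<d_a$, every stable EoS satisfies}
\begin{equation}
  \label{eq:main}
  \bar\chi_4\le B-a\int_{\mathcal S}dT\,dn\;w\,\chi_2^3 ,
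\end{equation}
\emph{where $B$ depends on the EoS only through $\chi_2(T,n)$ outside
the strip. If $d>d_a$, there is an admissible $w$ for which no such $B$
exists.} In particular, Eq.~\eqref{eq:main} holds with some $a>0$
whenever
\begin{equation}
  \label{eq:threshold}
  d<d_0=2\sqrt2\,\arctan(2\sqrt2)\,\Delta\approx3.48\,\Delta .
\end{equation}
\par
The proof uses the Riccati method of Legendre and Jacobi~\cite{gelfand}.
Set $\Delta=1$ and $x=n-n_*$, and let $\varphi$ solve
\begin{equation}
  -\varphi'=a+\tfrac14\left(1+2|\varphi|+9\varphi^2\right),
  \qquad\varphi(0)=0 .
\end{equation}
The solution is odd and decreasing, with
$1+9|\varphi|=b\tan[b|x|/4+\arctan(1/b)]$. It is finite for
$|x|<d_a/2$, and hence on the whole strip. Completing a square and using
$|l|\le1$ gives
\begin{align}
  \label{eq:square}
  &v^2+lv-\frac{(\varphi w\chi_2^3)'}{w\chi_2^3}\nonumber\\
  &=\Big(v+\frac{l-3\varphi}{2}\Big)^2-\varphi'
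  -\frac{l^2-2\varphi l+9\varphi^2}{4}\;\ge\;a .
\end{align}
Inserting this into Eq.~\eqref{eq:sum} and integrating over $T$ proves
Eq.~\eqref{eq:main} with
\begin{equation}
  B=\int_{\mathcal S^c}\!dT\,dn\,w\chi_4
  +\int\! dT\,\big[w(\chi_2\chi_3-\varphi\chi_2^3)\big]_{-d/2}^{d/2},
\end{equation}
where $\mathcal S^c$ is the complement of the strip.\par
For the converse let $d>d_a$, and take one isotherm with
$w\propto e^{|x|}$ in $\mathcal S$. Choose $\tilde a$ slightly below
$a$, such that $d_{\tilde a}<d$ still holds, and construct $\varphi$
with $\tilde a$. (The formulas remain valid for $\tilde a>-2/9$.) Define
$u>0$ on $|x|<d_{\tilde a}/2$ by $u'/u=(3\varphi-l)/2$, and set $u=0$
elsewhere. Since $l=-\sgn\varphi$, Eq.~\eqref{eq:square} is an equality
with $u$ and $\tilde a$ in place of $\chi_2$ and $a$. At a small
distance $\tau$ from either end, $|\varphi|\simeq4/(9\tau)$ and
$u\propto\tau^{2/3}$. The boundary term $\varphi wu^3$ therefore
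vanishes, and
\begin{align}
  E[u]&\equiv\int_{\mathcal S}w\left(uu'^2+lu^2u'-au^3\right)dn
  \nonumber\\
  &=(\tilde a-a)\int_{\mathcal S}wu^3\,dn<0 .
\end{align}
By dominated convergence, $E$ stays negative if $u$ is replaced by
$\max(u-\eta,0)$ with small $\eta>0$ and then mollified. For
$\Lambda>0$, the function $\chi_2+\Lambda u$ is the susceptibility of a
stable isotherm and equals $\chi_2$ outside $\mathcal S$. By
Eq.~\eqref{eq:sum}, its value of
$\bar\chi_4+a\int_{\mathcal S}w\chi_2^3$ is
$-\Lambda^3E[u]+O(\Lambda^2)$. This is unbounded from above, which
completes the proof.\par
Under condition~\eqref{eq:threshold}, no critical enhancement can raise
$\bar\chi_4$ above the non-critical value $B$. The divergent positive
peak of homogeneous matter is thus absent. Moreover, H\"older's
inequality gives
$\int_{\mathcal S}w\chi_2^3\ge(\int_{\mathcal S}w\chi_2)^3$. Whatever
the transition region adds to the variance lowers the bound on
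$\bar\chi_4$ with its third power.\par
Consider now isothermal decoupling with $T\to T_c^+$, where $w$ has a
bounded slope and tends to $w_c>0$ at the CEP. A sufficiently narrow
fixed strip satisfies Eq.~\eqref{eq:threshold}, however far the mean
adiabat is from the CEP. The constant $B$ stays bounded because the EoS
is regular outside the strip. On the critical isotherm
$\chi_2\propto|n-n_c|^{1-\delta}$, so by Fatou's lemma the integral in
Eq.~\eqref{eq:main} diverges. Hence $\bar\chi_4\to-\infty$.\par
For a spread over an area, Eq.~\eqref{eq:weights} makes $W$ the regular
quantity, and $w=c_VW$ inherits the weak singularity of $c_V$. A second
sum rule covers this case without any condition on derivatives of $c_V$.
Write $\partial_i=\partial/\partial y_i$ and $V_i=g_{i2}$, and sum over
repeated indices. Then $V_2=\chi_2$, and $D=V_i\partial_i$ is
$\partial/\partial\hat\mu$ at fixed $T$. Since
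$DV_i=\partial\chi_2/\partial\lambda_i=g_{ij}\partial_j\chi_2$,
\begin{equation}
  Q\equiv(DV_i)\,\partial_i\chi_2
  =g_{ij}\,\partial_i\chi_2\,\partial_j\chi_2\ge0 .
\end{equation}
Put $A_{ij}=\partial_jV_i$ and $R_i=V_i\Tr A-DV_i$. A $2\times2$ matrix
obeys $A(\Tr A-A)=\det A$, so
$R_i\partial_i\chi_2=(AR)_2=\chi_2\det A$. Also
$\partial_iR_i=(\Tr A)^2-\Tr A^2=2\det A$, which is the classical
divergence form of a Jacobian. Together these give
\begin{equation}
  \partial_i(\chi_2R_i)=3R_i\partial_i\chi_2=3\,(\chi_3\Tr A-Q).
\end{equation}
With $\partial_i(V_i\chi_3)=\chi_4+\chi_3\Tr A$ it follows that
\begin{equation}
  \label{eq:div}
  \chi_4=-Q+\partial_i\left(V_i\chi_3-\tfrac13\chi_2R_i\right).
\end{equation}
In the plane of conserved densities, $\chi_4$ is therefore a
non-positive function plus a total divergence.\par
To average Eq.~\eqref{eq:div}, eliminate $R_i$ by means of
$\partial_j(\chi_2V_iV_j)=V_i\chi_3+2\chi_2DV_i+\chi_2R_i$. For a twice
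continuously differentiable $W$, partial integration yields
\begin{align}
  \bar\chi_4=-\int d^2y\,\Big[&WQ+\tfrac43\chi_3DW
  +\tfrac23\chi_2\,g_{ij}\partial_i\chi_2\,\partial_jW\nonumber\\
  &+\tfrac13\chi_2V_iV_j\,\partial_i\partial_jW\Big].
\end{align}
Now decompose $g_{ij}=\chi_2N_iN_j+C\delta_{i1}\delta_{j1}$, where
$N=V/\chi_2=(\varepsilon',1)$ and $C=T^2c_V>0$. With $L=(\ln W)'$ and
$L_\varepsilon=\partial_1\ln W$, the integrand becomes
\begin{align}
  \label{eq:integrand}
  &W\chi_2^3\,(v^2+2Lv)
  +\tfrac13\chi_2^3N_iN_j\partial_i\partial_jW\nonumber\\
  &+CW\Big[\big(\partial_1\chi_2+\tfrac13\chi_2L_\varepsilon\big)^2
  -\tfrac19\chi_2^2L_\varepsilon^2\Big].
\end{align}
Let $\langle\cdot\rangle$ be the normalized average with weight
$W\chi_2^3$. The width of the transition in density is measured by
$d_\chi=\langle v^2\rangle^{-1/2}$. The width $\Delta_W$ of the fireball
is defined by taking $\Delta_W^{-2}$ to be the largest of
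$\langle L^2\rangle$, $-\langle N_iN_j\partial_i\partial_jW/W\rangle$,
and $\langle CL_\varepsilon^2/\chi_2\rangle$. The coefficients
$\varepsilon'$ and $C/\chi_2$ in this definition stay finite at the CEP.
Dropping the square in the second line of Eq.~\eqref{eq:integrand} and
applying the Cauchy--Schwarz inequality to $\langle Lv\rangle$ gives
\begin{equation}
  \label{eq:area}
  \bar\chi_4\le-\left(\frac1{d_\chi^2}-\frac2{d_\chi\Delta_W}
  -\frac4{9\Delta_W^2}\right)\int d^2y\,W\chi_2^3 .
\end{equation}
For every stable EoS, the full fourth cumulant is therefore negative
once $\Delta_W>(1+\sqrt{13}/3)\,d_\chi\approx2.2\,d_\chi$.\par
The size of the surviving signal follows from the scaling
law~\cite{widom,griffiths}, which we assume in the following standard
form. On the isotherm $t=T/T_c-1\to0^+$ there are scales
$n_t\propto t^\beta$ and $\mu_t\propto t^{\beta\delta}$ such that
\begin{equation}
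  \label{eq:scaling}
  \chi_k=n_t\,\mu_t^{1-k}\big[M^{(k-1)}(h)+o(1)\big],\quad
  h=\frac{\hat\mu-\hat\mu_*}{\mu_t},
\end{equation}
for $k\ge2$ and fixed $h$. Here $\hat\mu_*(T)$ is the cross-over line
and $M$ is a universal odd function. On the support of $w$ the bracket
is bounded, uniformly in $t$, by a multiple of $(1+|h|)^{1/\delta+1-k}$,
the power law of the critical isotherm.\par
Let $w$ be bounded, and continuous at the CEP with value $w_c>0$.
Substitute $dn=\chi_2\mu_t\,dh$ in Eq.~\eqref{eq:avg}. The rescaled
integrand is dominated by a multiple of $(1+|h|)^{2/\delta-k}$, which is
integrable because $\delta>2$. The limit can thus be taken under the
integral:
\begin{equation}
  \label{eq:limit}
  \frac{\bar\chi_k}{w_c\,n_t^2\,\mu_t^{1-k}}\;\to\;
  I_k=\int dh\,M'M^{(k-1)},
\end{equation}
where derivatives of $M$ refer to $h$. Parity and $j-1$ partial
integrations give
\begin{equation}
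  \label{eq:signs}
  I_{2j+1}=0,\qquad I_{2j}=(-1)^{j-1}\int dh\,\big[M^{(j)}\big]^2 .
\end{equation}
The leading singularities of the odd cumulants cancel. Those of all even
cumulants survive, with alternating signs.\par
With $\xi\propto t^{-\nu}$ and the Ising value
$\nu\approx0.630$~\cite{kos},
\begin{equation}
  \label{eq:ratio}
  \bar\chi_4\propto-w_c\,\xi^{6.41},\qquad
  \frac{\bar\chi_4}{\bar\chi_2}\simeq\frac{I_4}{I_2\,\mu_t^2}
  \propto-\xi^{4.96}.
\end{equation}
Homogeneous matter tuned to $h=0$ has $\chi_4\propto-\xi^{6.93}$ and
$\chi_4/\chi_2\simeq M'''(0)/[M'(0)\mu_t^2]$. The spread therefore
reduces the kurtosis only by a universal factor. Both obstacles
of~\cite{rau}, the distance of the adiabat and the width of the spread,
enter through the single number $w_c$, which cancels in the ratio. In
$\bar\chi_4$ itself, a hundredfold smaller $w_c$ is offset by a factor
$2.05$ in $\xi$.\par
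For a generic CEP of a mean-field model such as that of~\cite{rau}, all
amplitudes can be given in closed form. The Landau expansion yields
$h=M+M^3/3$. The Fourier transform of $M'$ is then an Airy integral,
\begin{equation}
  F(q)=\int\! dM\cos\!\big[q(M+\tfrac13M^3)\big]
  =\frac2{\sqrt3}K_{1/3}\big(\tfrac23|q|\big).
\end{equation}
Parseval's theorem gives
$|I_{2j+2}|=\pi^{-1}\int_0^\infty q^{2j}F^2dq$. Using~\cite{gr}
\begin{equation}
  \int_0^\infty\! z^{2j}K_{1/3}^2(z)\,dz
  =\frac{\Gamma(j+\frac12)^2\,\Gamma(j+\frac16)\,\Gamma(j+\frac56)}
  {4^{1-j}\,(2j)!},
\end{equation}
one obtains
\begin{equation}
  \label{eq:closed}
  I_{2j+2}=(-1)^j\,\frac{\pi\,(6j)!}{768^j\,j!\,(3j)!}.
\end{equation}
Thus $I_2=\pi$, $I_4=-5\pi/32$, and $I_6=1155\pi/2048$. As a check,
Eq.~\eqref{eq:signs} gives directly
$I_4=-\int4M^2(1+M^2)^{-5}dM=-5\pi/32$. Since $M'''(0)/M'(0)=-2$, the
fireball retains $5/64$ of the perfectly tuned kurtosis. The Lee--Yang
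edge~\cite{steph06} lies at $M=\pm i$, i.e.\ at
${\rm Im}\,\hat\mu_{\rm LY}=\pm2\mu_t/3$, so that
\begin{equation}
  \frac{\bar\chi_4}{\bar\chi_2}\simeq
  -\frac{5}{72\,({\rm Im}\,\hat\mu_{\rm LY})^2},\qquad
  \frac{\bar\chi_2\,\bar\chi_6}{\bar\chi_4^2}\to\frac{231}{10}.
\end{equation}
In the scaling limit this answers the question raised in~\cite{rau}. The
kurtosis of the whole fireball measures the width of the cross-over at
the one point where the decoupling isotherm meets it, and no knowledge
of $w$ is needed.\par
The negative sign does require that the fireball extends across the
transition. In~\cite{mroczek,karthein} matter decouples on a sharp curve
parallel to the transition line, which violates
Eq.~\eqref{eq:threshold}. In mean field this case is described by
$H=rm+m^3$, where $m\propto n-n_c$, $H$ is the fixed offset from the
line in $\hat\mu$, and $r$ runs along the line. By symmetry take $H>0$,
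so that $m$ covers $(0,\infty)$. Then $\chi_2=m/(H+2m^3)$ and
$\chi_4=-6\chi_2^4+108\,m^2\chi_2^5$. With a flat weight in $m$, the
averages are Euler beta integrals and
\begin{equation}
  \frac{\bar\chi_4}{\bar\chi_2}
  =\left(-\frac4{27}+\frac59\right)\frac1{H^2}=\frac{11}{27H^2}.
\end{equation}
Here too the divergence survives the spread, but it is positive.\par
Global baryon conservation preserves a negative sign. If the acceptance
contains a fraction $f$ of every part of a large fireball, the measured
kurtosis is
$(1-c)\,\bar\chi_4/\bar\chi_2-c\,(\bar\chi_3/\bar\chi_2)^2$ with
$c=3f(1-f)\le3/4$~\cite{sam,sam2}.

\section{Summary}
The thermodynamic spread of a fireball changes the equilibrium signal of
a CEP without removing it. For every stable EoS, a fireball that extends
across the transition obeys Eqs.~\eqref{eq:main} and~\eqref{eq:area}
under the stated width conditions, and the threshold $3.48\,\Delta$
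cannot be improved. The positive critical peak is then absent, while the
negative signal diverges. For isothermal decoupling the kurtosis keeps
its critical exponent and has a universal amplitude. These results
replace the qualitative, model-based assessment of~\cite{rau} and extend
the universal predictions for homogeneous matter to inhomogeneous
fireballs.\par
The results do not locate the CEP or refine the cross-over line. They
assume local equilibrium and a given density profile, so critical
slowing down, event-by-event changes of the profile, and the conversion
of baryons to protons are not included. The limit~\eqref{eq:limit}
requires a correlation length that real collisions may not reach,
whereas the two inequalities hold at any $\xi$. Whether the decoupling
matter at a given beam energy extends across the transition has to be
decided by dynamical calculations.

\end{document}
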